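\documentclass{amsart}

\usepackage[margin=1.35in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ass}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ve}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\state}{\mathbb{X}}
\newcommand{\hyper}{\mathbb{H}}
\newcommand{\bZ}{\bar{Z}}
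\newcommand{\bJ}{\bar{\mathcal{J}}}

\begin{document}

\title[The sensitivity formula for stationary RBM]{A short proof of the sensitivity formula for stationary reflected Brownian motion in a convex polyhedral cone}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lipshutz and Ramanan showed that a stable reflected Brownian motion (RBM) in a simple polyhedral cone, paired with its derivative process, has a unique stationary distribution. They also showed that this distribution gives the derivatives of stationary expectations with respect to the drift, covariance and directions of reflection, at almost every value of the parameter. We give a short proof of both results and obtain the formula at every value of the parameter. The main step is a deterministic contraction estimate for the Skorokhod problem, which we deduce from the Lipschitz continuity of the Skorokhod map by using the local times as clocks. The estimate implies that the stationary RBM, built from the infinite past, is differentiable in $L^p$ as a function of the parameter. No Lyapunov function, hitting time estimate or analysis of the jumps of the derivative process is needed.
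\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Reflected Brownian motions (RBMs) in polyhedral cones describe heavily loaded queueing networks and the gaps between ranked particles. Their stationary distributions are rarely explicit, so one would like a probabilistic expression for the response of a stationary expectation to a change in the model. Suppose the drift, covariance and directions of reflection of an RBM $Z^\alpha$ depend on a real parameter $\alpha$. Over a finite horizon, the derivative of $Z^\alpha$ in $\alpha$ is described by the derivative process $\J^\alpha$ of \cite{LR19}. Lipshutz and Ramanan \cite[Theorems 3.6 and 3.8]{LR21} proved, under a stability condition, that the \emph{joint process} $(Z^\alpha,\J^\alpha)$ has a unique stationary distribution and that
\begin{equation}\label{eq:intro}
\frac{d}{d\alpha}\E[f(Z^\alpha(\infty))]=\E[f'(Z^\alpha(\infty))\J^\alpha(\infty)]
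\end{equation}
for almost every $\alpha$, whenever $f$ has a bounded continuous derivative.

We derive these results from one pathwise inequality. If two copies of the RBM start at $x_1$ and $x_2$ and share the driving Brownian motion $W$, then
\begin{equation}\label{eq:introcontract}
|Z^{\alpha,x_1}(T)-Z^{\alpha,x_2}(T)|\le C|x_1-x_2|\exp\left(-\frac{cT}{1+|x_1|+|x_2|+\sup_{0\le t\le T}|W(t)|}\right).
\end{equation}
To prove it, we multiply both paths by $e^{\gamma t}$. Because the domain is a cone, the new paths again solve the Skorokhod problem, with an extra drift. Stability makes each local time close to a strictly increasing linear function. We can therefore run the difference of the extra drifts on the local time clocks, where the reflection absorbs it, at the cost of a small error.

By \eqref{eq:introcontract}, a change of the parameter in the distant past has little effect on the present state. Differentiability over finite horizons then passes to the stationary RBM itself. The stationary RBM and its derivative form a stationary joint process, and \eqref{eq:intro} follows by differentiating under the expectation.

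To summarize, this paper contains:
\begin{itemize}
\item a contraction estimate that uses only stability and the Lipschitz continuity of the Skorokhod map (Proposition \ref{prop:contract});
\item differentiability in $L^p$ of the stationary RBM (Proposition \ref{prop:diff});
\item existence and uniqueness of the stationary distribution of the joint process (Theorem \ref{thm:stable});
\item formula \eqref{eq:intro} at every $\alpha$, for $f'$ of polynomial growth (Theorem \ref{thm:sensitivity}).
\end{itemize}
We quote two finite-horizon results, both of which are also taken as given in \cite{LR21}: the Lipschitz continuity of the Skorokhod map and the pathwise differentiability theorem of \cite{LR19}. We use no result proved in \cite{LR21} and no prior result on long time behavior.

\subsection{Prior results}

Dieker and Gao \cite{DG14} studied the joint process for drift perturbations in the orthant, conjectured a formula of the type \eqref{eq:intro}, and verified it in dimension one. The only general proof we know is that of \cite{LR21}. It shows, through dual norms and products of projection operators, that the derivative process contracts once the RBM has visited every face. It then bounds the probability of such visits from below and constructs a Lyapunov function for the joint process. Existence of a stationary distribution follows there from tightness and Feller continuity, and uniqueness from an asymptotic coupling theorem. None of these steps is needed here. In particular, we neither use nor reprove the Feller property \cite[Theorem 3.2]{LR21}. We do borrow from \cite{LR21} the idea of proving uniqueness by running two derivative processes along one RBM.

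For Harrison--Reiman reflection matrices, where monotonicity is available, the merging of solutions with a common input has been studied by Kella and Ramasubramanian \cite{KR12}, Blanchet and Chen \cite{BC20}, and Banerjee and Budhiraja \cite{BB20}. The argument closest to our proof of \eqref{eq:introcontract} is due to Atar, Budhiraja and Dupuis \cite[Theorem 3.2]{ABD01}. They multiply a noiseless path by $1+\gamma t$ and use the Lipschitz property to compare it with the path that stays at the vertex. What we add is the time change by local times, which lets us compare two noisy paths with each other. Exponential weights combined with a small-gain inequality are a classical device in stability theory.

The construction of a stationary process from the infinite past goes back to Loynes \cite{Loynes}; see \cite{BC15} for its use with RBMs. Differentiating such a construction is a familiar method in the perturbation analysis of queues, see for example \cite{KZ92}.

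\subsection{Outline of the paper}

Section \ref{sec:RBM} contains the model and the two quoted results, and Section \ref{sec:main} states the main theorems. The contraction estimate is proved in Section \ref{sec:SP}. Section \ref{sec:chain} gives a chain rule, and Section \ref{sec:stationary} constructs and differentiates the stationary RBM. The main theorems are deduced in Sections \ref{sec:ergodic} and \ref{sec:sens}.

\subsection{Notation}

The coordinates of $x\in\R^J$ are $x^i$, for $i\in\I:=\{1,\dots,J\}$. We write $|\cdot|$ for the Euclidean norm of a vector and the operator norm of a matrix, and $r^\pm:=\max(\pm r,0)$. For a path $h$ we set $\norm{h}_T:=\sup_{0\le t\le T}|h(t)|$, and $\iota(t):=t$ is the identity path. For a random vector $X$ we set $\norm{X}_{L^p}:=\E[|X|^p]^{1/p}$, where always $1\le p<\infty$. Throughout, $W$ is a standard $J$-dimensional Brownian motion on a filtered probability space $(\Omega,\F,\{\F_t\},\P)$ that satisfies the usual conditions.

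\section{Reflected Brownian motion and its pathwise derivatives}\label{sec:RBM}

\subsection{The coupled RBMs}

Let $n_1,\dots,n_J$ be linearly independent unit vectors in $\R^J$. Define the cone, its faces, and the set of faces containing a point $x$ by
\[
G:=\bigcap_{i\in\I}\{x:\ip{x,n_i}\ge0\},\qquad F_i:=\{x\in G:\ip{x,n_i}=0\},\qquad \I(x):=\{i:x\in F_i\}.
\]
Let $U\subset\R$ be open. The drift $b(\alpha)$, the positive definite covariance matrix $a(\alpha)$ and the directions of reflection $d_i(\alpha)$ are continuously differentiable functions of $\alpha\in U$, with $\ip{d_i(\alpha),n_i}=1$. Let $\sigma(\alpha):=a(\alpha)^{1/2}$, and let $R(\alpha)$ be the matrix with columns $d_1(\alpha),\dots,d_J(\alpha)$.

\begin{ass}\label{ass:data}
The following hold for every $\alpha\in U$.
\begin{itemize}
\item[(i)] The matrix $R(\alpha)$ is invertible.
\item[(ii)] There are $\theta(\alpha)>0$ and a compact, convex, symmetric neighborhood $B^\alpha$ of $0$ with this property: if $i\in\I$, $z\in\partial B^\alpha$ and $|\ip{z,n_i}|<\theta(\alpha)$, then $d_i(\alpha)$ is orthogonal to all inward normals to $B^\alpha$ at $z$.
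\item[(iii)] For every $v\notin G$ there is $x\in G$ such that $x-v$ is a nonnegative linear combination of the vectors $d_i(\alpha)$, $i\in\I(x)$.
\end{itemize}
In addition, $b'$, $\sigma'$ and $R'$ are H\"older continuous on $U$.
\end{ass}

These are Assumptions 2.2, 2.4, 2.5 and 2.12 of \cite{LR21}, except that we do not require $B^\alpha$ to be continuous in $\alpha$. Conditions (ii) and (iii) and the H\"older condition enter only through Proposition \ref{prop:SP} and Theorem \ref{thm:pathwise}.

\begin{defn}\label{def:SP}
Let $h:[0,\infty)\to\R^J$ be continuous with $h(0)\in G$. A pair $(z,\ell)$ of continuous paths solves the Skorokhod problem $\mathrm{SP}(\alpha)$ for $h$ if
\begin{itemize}
\item[1.] $z=h+R(\alpha)\ell$, and $z$ takes values in $G$;
\item[2.] each $\ell^i$ starts at $0$, is nondecreasing, and is constant on every interval on which $z$ avoids $F_i$.
\end{itemize}
\end{defn}

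The first quoted result is due to Dupuis and Ishii \cite{DI91} and Ramanan \cite{Ram06}. For the form given here, see \cite[Propositions 2.6 and 2.8, Lemma 2.11]{LR19}.

\begin{prop}\label{prop:SP}
Let Assumption \ref{ass:data} hold and let $\alpha\in U$. Then $\mathrm{SP}(\alpha)$ has exactly one solution for each $h$. There is $\kappa(\alpha)<\infty$ such that the solutions for any two inputs $h_1,h_2$ satisfy
\[
\norm{z_1-z_2}_T+\norm{\ell_1-\ell_2}_T\le\kappa(\alpha)\norm{h_1-h_2}_T,\qquad T\ge0.
\]
\end{prop}

For $x\in G$, let $(Z^{\alpha,x},L^{\alpha,x})$ solve $\mathrm{SP}(\alpha)$ for $x+b(\alpha)\iota+\sigma(\alpha)W$. Then $Z^{\alpha,x}$ is the RBM with parameter $\alpha$ started at $x$, and $L^{\alpha,x}$ is its local time process.

\subsection{The derivative process}

Set
\[
\hyper_x:=\{y\in\R^J:\ip{y,n_i}=0\text{ for all }i\in\I(x)\},\qquad
\state:=\{(x,y):x\in G,\ y\in\hyper_x\}.
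\]
If $(x,y)\in\state$, then $x+\ve y\in G$ for all sufficiently small $\ve$ of either sign.

\begin{defn}\label{def:derivative}
Let $\xi=(x,y)\in\state$. A derivative process along $Z^{\alpha,x}$ started at $y$ is an adapted process $\J^{\alpha,\xi}$, right continuous with left limits, such that almost surely, for all $t\ge0$, we have $\J^{\alpha,\xi}(t)\in\hyper_{Z^{\alpha,x}(t)}$ and
\[
\J^{\alpha,\xi}(t)=y+b'(\alpha)t+\sigma'(\alpha)W(t)+R'(\alpha)L^{\alpha,x}(t)+\K(t).
\]
Here $\K(0)=0$, and for $s<t$ the increment $\K(t)-\K(s)$ lies in the span of those $d_i(\alpha)$ for which $Z^{\alpha,x}$ visits $F_i$ during $(s,t]$.
\end{defn}

The second quoted result is the following.

\begin{theorem}[{\cite[Theorem 3.13 and Corollary 3.15]{LR19}}]\label{thm:pathwise}
Let Assumption \ref{ass:data} hold, and let $\alpha\in U$ and $\xi=(x,y)\in\state$. The derivative process $\J^{\alpha,\xi}$ exists and is pathwise unique. For each $t>0$, almost surely,
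\begin{equation}\label{eq:pathwise}
\J^{\alpha,\xi}(t)=\lim_{\ve\to0}\frac{Z^{\alpha+\ve,x+\ve y}(t)-Z^{\alpha,x}(t)}{\ve}.
\end{equation}
\end{theorem}

\begin{remark}
In \cite{LR19} the limit is taken as $\ve\downarrow0$. It is shown there to exist at all times, to have right continuous regularization $\J^{\alpha,\xi}$, and to be continuous at each $t>0$ with $Z^{\alpha,x}(t)\notin\partial G$. The last condition holds almost surely for fixed $t>0$ \cite[Lemma 5.7]{BL07}. For the limit as $\ve\uparrow0$, reverse the direction of the parameter and replace $y$ by $-y$; by Definition \ref{def:derivative}, this changes only the sign of the derivative process. The boundedness of $b'$, $\sigma'$ and $R'$ assumed in \cite{LR19} is obtained by shrinking $U$ around $\alpha$.
\end{remark}

\section{Main results}\label{sec:main}

\subsection{The stationary distribution of the joint process}

For $\xi=(x,y)\in\state$, the joint process $\Xi^{\alpha,\xi}:=(Z^{\alpha,x},\J^{\alpha,\xi})$ takes values in $\state$. A probability measure $\mu$ on $\state$ is called stationary if
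\[
\int_\state\P(\Xi^{\alpha,\xi}(t)\in A)\,\mu(d\xi)=\mu(A)
\]
for all Borel sets $A$ and all $t\ge0$. Stationary distributions of the RBM are defined in the same way. We impose the stability condition of Budhiraja and Dupuis \cite{BD99}.

\begin{ass}\label{ass:stable}
For every $\alpha\in U$, all coordinates of $\lambda(\alpha):=-R(\alpha)^{-1}b(\alpha)$ are strictly positive.
\end{ass}

Equivalently, $b(\alpha)$ is interior to the cone generated by $-d_1(\alpha),\dots,-d_J(\alpha)$, which is \cite[Assumption 3.4]{LR21}.

\begin{theorem}\label{thm:stable}
Let Assumptions \ref{ass:data} and \ref{ass:stable} hold. For every $\alpha\in U$, the joint process is Markov and has exactly one stationary distribution $\mu^\alpha$. All moments of $\mu^\alpha$ are finite, and its first marginal is the unique stationary distribution of the RBM.
\end{theorem}

\subsection{The sensitivity formula}

Let $(Z^\alpha(\infty),\J^\alpha(\infty))$ have law $\mu^\alpha$.

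\begin{theorem}\label{thm:sensitivity}
Let Assumptions \ref{ass:data} and \ref{ass:stable} hold, and let $f:G\to\R$ be continuously differentiable, with Jacobian $f'$ of at most polynomial growth. Then $F(\alpha):=\E[f(Z^\alpha(\infty))]$ is differentiable at every $\alpha\in U$, and
\[
F'(\alpha)=\E\left[f'(Z^\alpha(\infty))\J^\alpha(\infty)\right].
\]
\end{theorem}

\section{The Skorokhod problem and its contraction property}\label{sec:SP}

Assumptions \ref{ass:data} and \ref{ass:stable} are in force for the rest of the paper. We fix $\alpha\in U$, write $\kappa:=\kappa(\alpha)$, and choose a compact interval $V\subset U$, with $\alpha$ in its interior, such that
\begin{equation}\label{eq:V}
\kappa\,|R(\beta)-R(\alpha)|\le\tfrac12,\qquad\beta\in V.
\end{equation}
On $V$ the functions $b$, $\sigma$ and $R$ are Lipschitz, and $R^{-1}$, $\lambda^i$ and $1/\lambda^i$ are bounded. The letters $c$ and $C$ denote positive constants that may change from line to line. They depend only on the data, on $\alpha$ and $V$, and on $p$ when an $L^p$ norm is being estimated.

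This section is deterministic. Fix a continuous path $w$ in $\R^J$ with $w(0)=0$, and let $(z^{\beta,x},\ell^{\beta,x})$ solve $\mathrm{SP}(\beta)$ for $x+b(\beta)\iota+\sigma(\beta)w$.

\subsection{Estimates that are uniform in the parameter}

We first move a change in the reflection matrix into the input, a device also used in \cite[Lemma 2.11]{LR19} and \cite[Lemma 4.6]{LR21}.

\begin{lem}\label{lem:uniform}
For $\beta\in V$, the inequality of Proposition \ref{prop:SP} holds for $\mathrm{SP}(\beta)$ with the constant $2\kappa$. Moreover, for $x\in G$ and $T\ge0$,
\begin{align}
\norm{z^{\beta,x}}_T+\norm{\ell^{\beta,x}-\lambda(\beta)\iota}_T&\le C(|x|+\norm{w}_T),\label{eq:fluid}\\
\norm{z^{\beta,x}-z^{\alpha,x}}_T&\le C|\beta-\alpha|(|x|+T+\norm{w}_T).\label{eq:param}
\end{align}
\end{lem}

\begin{proof}
If $(z,\ell)$ solves $\mathrm{SP}(\beta)$ for $h$, then it solves $\mathrm{SP}(\alpha)$ for $h+(R(\beta)-R(\alpha))\ell$. By Proposition \ref{prop:SP} and \eqref{eq:V}, two solutions of $\mathrm{SP}(\beta)$ therefore satisfy
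\[
\norm{z_1-z_2}_T+\norm{\ell_1-\ell_2}_T\le\kappa\norm{h_1-h_2}_T+\tfrac12\norm{\ell_1-\ell_2}_T,
\]
which gives the first claim. By Assumption \ref{ass:stable}, the pair $(0,\lambda(\beta)\iota)$ solves $\mathrm{SP}(\beta)$ for $b(\beta)\iota$. Comparison with this pair gives \eqref{eq:fluid}. Finally, $z^{\beta,x}$ and $z^{\alpha,x}$ come from solutions of $\mathrm{SP}(\alpha)$ whose inputs differ by
\[
(b(\beta)-b(\alpha))\iota+(\sigma(\beta)-\sigma(\alpha))w+(R(\beta)-R(\alpha))\ell^{\beta,x}.
\]
Bounding $\ell^{\beta,x}$ by \eqref{eq:fluid} gives \eqref{eq:param}.
\end{proof}

\subsection{The contraction estimate}

\begin{prop}\label{prop:contract}
Let $\beta\in V$, $x_1,x_2\in G$ and $T>0$, and set $m:=1+|x_1|+|x_2|+\norm{w}_T$. Then
\[
|z^{\beta,x_1}(T)-z^{\beta,x_2}(T)|\le C|x_1-x_2|\,e^{-cT/m}.
\]
\end{prop}

\begin{proof}
We drop $\beta$ from the notation, write $(z_k,\ell_k)$ for the solution started at $x_k$, and put $\eta:=b\iota+\sigma w$. Let $\gamma>0$, to be chosen below, and define
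\[
\tilde z_k(t):=e^{\gamma t}z_k(t),\qquad\tilde\ell_k(t):=\int_0^te^{\gamma s}\,d\ell_k(s),\qquad k=1,2.
\]
The linear map $(A\phi)(t):=e^{\gamma t}\phi(t)-\gamma\int_0^te^{\gamma s}\phi(s)\,ds$ fixes constant paths, and $A\ell_k=\tilde\ell_k$ by integration by parts. Applying it to $z_k=x_k+\eta+R\ell_k$ gives
\begin{equation}\label{eq:weighted}
\tilde z_k(t)=x_k+(A\eta)(t)+\gamma\int_0^t\tilde z_k(s)\,ds+R\tilde\ell_k(t).
\end{equation}

Let $u:=R^{-1}(\tilde z_1-\tilde z_2)$. For $i\in\I$ and $t\ge0$ define
\[
v_1^i(t):=\gamma\int_0^{t\wedge T}(u^i(s))^+\,ds,\qquad
v_2^i(t):=\gamma\int_0^{t\wedge T}(u^i(s))^-\,ds.
\]
These functions are nondecreasing and Lipschitz on $[0,\infty)$ with constant $\gamma\norm{u}_T$. Now run them on the local time clocks:
\[
q_k^i(t):=v_k^i\bigl(\ell_k^i(t)/\lambda^i\bigr).
\]
By \eqref{eq:fluid} we have $|\ell_k^i(t)/\lambda^i-t|\le Cm$ for $t\le T$, and so
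\begin{equation}\label{eq:clock}
\norm{v_k-q_k}_T\le C\gamma m\norm{u}_T.
\end{equation}

The function $\tilde\ell_k^i+q_k^i$ is continuous and nondecreasing, starts at $0$, and is constant on any interval on which $\ell_k^i$ is constant. Since $G$ and its faces are cones, $\tilde z_k(t)$ lies in $G$ and on the same faces as $z_k(t)$. Hence, by \eqref{eq:weighted}, the pair $(\tilde z_k,\tilde\ell_k+q_k)$ solves $\mathrm{SP}(\beta)$ for
\[
h_k(t):=x_k+(A\eta)(t)+\gamma\int_0^t\tilde z_k(s)\,ds-Rq_k(t).
\]
For $t\le T$ we have $\gamma\int_0^t(\tilde z_1-\tilde z_2)\,ds=R(v_1(t)-v_2(t))$. Thus, on $[0,T]$,
\[
h_1-h_2=x_1-x_2+R(v_1-q_1)-R(v_2-q_2).
\]
Lemma \ref{lem:uniform} and \eqref{eq:clock} now give
\[
\norm{u}_T\le2\kappa|R^{-1}|\,\norm{h_1-h_2}_T\le C_1|x_1-x_2|+C_1\gamma m\norm{u}_T,
\]
where $C_1$ does not depend on $\gamma$, $\beta$, $x_1$, $x_2$, $w$ or $T$. Choose $\gamma:=1/(2C_1m)$. Then $\norm{u}_T\le2C_1|x_1-x_2|$, and the result follows from $z_1(T)-z_2(T)=e^{-\gamma T}Ru(T)$.
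\end{proof}

\section{A chain rule for the joint process}\label{sec:chain}

Extend $W$ to a two-sided Brownian motion, enlarging the probability space if necessary. For $s\in\R$, let $\G_s$ be the completed $\sigma$-algebra generated by the increments of $W$ on $(-\infty,s]$. For $s\le t$ define
\[
\Phi^\beta_{s,t}(x):=z^{\beta,x}(t-s),\qquad\text{with }w=W(s+\cdot)-W(s).
\]
This is the state at time $t$ of the RBM started from $x$ at time $s$. For $\beta\in V$ it is $2\kappa$-Lipschitz in $x$ and jointly continuous in $(x,w)$. Uniqueness for the Skorokhod problem gives
\[
\Phi^\beta_{r,t}=\Phi^\beta_{s,t}\circ\Phi^\beta_{r,s},\qquad r\le s\le t.
\]
The estimates of Section \ref{sec:SP} hold for every path $w$, so they apply to $\Phi^\beta_{s,t}$ at arbitrary random starting points.

For $s<t$ and $(x,y)\in\state$, set
\[
\Psi_{s,t}(x,y):=\lim_{n\to\infty}n\left(\Phi^{\alpha+1/n}_{s,t}(x+y/n)-\Phi^\alpha_{s,t}(x)\right)
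\]
if the limit exists, and $\Psi_{s,t}(x,y):=0$ otherwise. This is a Borel function of $(x,y)$ and the increments of $W$ on $[s,t]$. By Theorem \ref{thm:pathwise}, $\Psi_{0,t}(\xi)=\J^{\alpha,\xi}(t)$ almost surely. In particular, the law of $\Xi^{\alpha,\xi}(t)$ is measurable in $\xi$.

\begin{lem}\label{lem:chain}
Let $s<t$. For $\ve$ near $0$, let $X_\ve$ be a $\G_s$-measurable random point of $G$, and suppose $(X_\ve-X_0)/\ve\to Y$ in probability as $\ve\to0$. Then $(X_0,Y)\in\state$ almost surely, and
\begin{equation}\label{eq:chain}
\frac{\Phi^{\alpha+\ve}_{s,t}(X_\ve)-\Phi^\alpha_{s,t}(X_0)}{\ve}\to\Psi_{s,t}(X_0,Y)\qquad\text{in probability as }\ve\to0.
\end{equation}
\end{lem}

\begin{proof}
On the event $\{X_0\in F_i\}$ we have $\ip{X_\ve-X_0,n_i}\ge0$ for both signs of $\ve$, so $\ip{Y,n_i}=0$ almost surely on this event. Thus $(X_0,Y)\in\state$ almost surely, and $X_0+\ve Y\in G$ with probability tending to one. When $X_0+\ve Y\in G$, replacing $X_\ve$ by this point changes the quotient in \eqref{eq:chain} by at most $2\kappa|(X_\ve-X_0)/\ve-Y|$, which tends to zero in probability. The pair $(X_0,Y)$ is independent of the increments of $W$ after time $s$. So, by Theorem \ref{thm:pathwise} and Fubini's theorem, the modified quotient converges almost surely to $\Psi_{s,t}(X_0,Y)$ along any sequence $\ve_n\to0$.
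\end{proof}

\section{Differentiability of the stationary RBM}\label{sec:stationary}

\subsection{Construction of the stationary RBM}

We begin with an $L^p$ form of Proposition \ref{prop:contract}. Recall that $\bigl\lVert\,\norm{W}_T\bigr\rVert_{L^p}\le C\sqrt T$ by Brownian scaling.

\begin{lem}\label{lem:Lp}
Let $\beta\in V$, $t\in\R$ and $T,K\ge1$. If $X$ and $X'$ are random points of $G$ with $L^{8p}$ norms at most $K\sqrt T$, then
\[
\norm{\Phi^\beta_{t-T,t}(X)-\Phi^\beta_{t-T,t}(X')}_{L^p}\le CK^4T^{-2}\norm{X-X'}_{L^{2p}}.
\]
\end{lem}

\begin{proof}
Since $e^{-r}\le24r^{-4}$ for $r>0$, Proposition \ref{prop:contract} bounds the difference by $CT^{-4}m^4|X-X'|$, where $\norm{m}_{L^{8p}}\le CK\sqrt T$. Apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{prop}\label{prop:stationary}
For $\beta\in V$ and $t\in\R$, the limit
\[
\bZ^\beta(t):=\lim_{T\to\infty}\Phi^\beta_{t-T,t}(0)
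\]
exists in every $L^p$. It is $\G_t$-measurable, $\norm{\bZ^\beta(t)}_{L^p}\le C$, and for $s\le t$,
\begin{equation}\label{eq:flow}
\bZ^\beta(t)=\Phi^\beta_{s,t}(\bZ^\beta(s))\qquad\text{almost surely}.
\end{equation}
The law of $(\bZ^\alpha(t),\bZ^\beta(t))$ does not depend on $t$, and the law of $\bZ^\beta(t)$ is stationary for the RBM with parameter $\beta$.
\end{prop}

\begin{proof}
Let $1\le T\le T'\le2T$. By \eqref{eq:fluid}, $X:=\Phi^\beta_{t-T',t-T}(0)$ satisfies $\norm{X}_{L^{8p}}\le C\sqrt T$. Lemma \ref{lem:Lp} with $X'=0$ gives
\[
\norm{\Phi^\beta_{t-T',t}(0)-\Phi^\beta_{t-T,t}(0)}_{L^p}\le CT^{-3/2}.
\]
Summing over the scales $T,2T,4T,\dots$ extends this bound to all $T'\ge T$. So the limit exists, and the case $T=1$ together with \eqref{eq:fluid} bounds its norm. Measurability, \eqref{eq:flow} and invariance of the joint law under time shifts all pass to the limit from the approximating variables. The last claim follows from these properties, since $\bZ^\beta(0)$ is independent of the increments of $W$ after time $0$.
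\end{proof}

\subsection{The derivative of the stationary RBM}

\begin{prop}\label{prop:diff}
For each $t\in\R$, the limit
\[
\bJ(t):=\lim_{\ve\to0}\frac{\bZ^{\alpha+\ve}(t)-\bZ^\alpha(t)}{\ve}
\]
exists in every $L^p$, and the law of $(\bZ^\alpha(t),\bJ(t))$ does not depend on $t$.
\end{prop}

\begin{proof}
The second claim follows from the first and Proposition \ref{prop:stationary}. For the first, we may take $t=0$ by a time shift. Let $\ve\ne0$ with $\beta:=\alpha+\ve\in V$, let $T\ge1$, and set
\[
D_\ve:=\frac{\bZ^\beta(0)-\bZ^\alpha(0)}{\ve},\qquad
D_{\ve,T}:=\frac{\Phi^\beta_{-T,0}(\bZ^\alpha(-T))-\bZ^\alpha(0)}{\ve}.
\]
Thus $D_{\ve,T}$ is the difference quotient when the parameter is changed only during $[-T,0]$. By \eqref{eq:flow} and Lemma \ref{lem:Lp}, applied to $\bZ^\alpha(-T)$ and $\bZ^\beta(-T)$, we have $D_{\ve,T}\to D_\ve$ in $L^p$ as $T\to\infty$ for fixed $\ve$.

We show that this convergence is uniform in $\ve$. Let
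\[
X:=\Phi^\beta_{-2T,-T}(\bZ^\alpha(-2T)),\qquad X':=\Phi^\alpha_{-2T,-T}(\bZ^\alpha(-2T))=\bZ^\alpha(-T).
\]
By \eqref{eq:fluid}, \eqref{eq:param} and the moment bound on $\bZ^\alpha$, both points have $L^{8p}$ norm at most $C\sqrt T$, and $\norm{X-X'}_{L^{2p}}\le C|\ve|T$. Lemma \ref{lem:Lp} gives
\[
\norm{D_{\ve,2T}-D_{\ve,T}}_{L^p}=\frac{1}{|\ve|}\norm{\Phi^\beta_{-T,0}(X)-\Phi^\beta_{-T,0}(X')}_{L^p}\le\frac CT.
\]
Summing over $T,2T,4T,\dots$, we obtain
\begin{equation}\label{eq:uniform}
\norm{D_\ve-D_{\ve,T}}_{L^p}\le\frac CT,
\end{equation}
with $C$ independent of $\ve$ and $T$.

Now fix $T$. By Lemma \ref{lem:chain} with $X_\ve\equiv\bZ^\alpha(-T)$, the quotient $D_{\ve,T}$ converges in probability as $\ve\to0$. By \eqref{eq:param} it is dominated by a fixed random variable in $L^p$, so it converges in $L^p$. Therefore \eqref{eq:uniform} implies
\[
\limsup_{\ve,\ve'\to0}\norm{D_\ve-D_{\ve'}}_{L^p}\le\frac{2C}{T}.
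\]
Since $T$ is arbitrary, $D_\ve$ is Cauchy in $L^p$ as $\ve\to0$.
\end{proof}

\section{Ergodicity of the joint process}\label{sec:ergodic}

\subsection{Uniqueness}

\begin{lem}\label{lem:unique}
The RBM and the joint process with parameter $\alpha$ each have at most one stationary distribution.
\end{lem}

\begin{proof}
Since $\norm{W}_t/t\to0$ in probability as $t\to\infty$, Proposition \ref{prop:contract} shows that $Z^{\alpha,x}(t)-Z^{\alpha,0}(t)\to0$ in probability for each $x\in G$. If $\pi$ is stationary for the RBM and $g$ is bounded and Lipschitz on $G$, then bounded convergence gives
\[
\int g\,d\pi=\lim_{t\to\infty}\int\E[g(Z^{\alpha,x}(t))]\,\pi(dx)=\lim_{t\to\infty}\E[g(Z^{\alpha,0}(t))].
\]
This determines $\pi$.

Next let $(x,y)\in\state$ and $t>0$. Apply Proposition \ref{prop:contract} with $\beta=\alpha+\ve$, $x_1=x+\ve y$ and $x_2=x$, divide by $|\ve|$, and let $\ve\to0$. By \eqref{eq:pathwise}, almost surely,
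\[
|\J^{\alpha,(x,y)}(t)-\J^{\alpha,(x,0)}(t)|\le C|y|\exp\left(-\frac{ct}{1+2|x|+\norm{W}_t}\right),
\]
and the right side tends to zero in probability as $t\to\infty$. If $\mu$ is stationary for the joint process, its first marginal is stationary for the RBM and so equals $\pi$. Hence, for $g$ bounded and Lipschitz on $G\times\R^J$,
\[
\int g\,d\mu=\lim_{t\to\infty}\int\E[g(\Xi^{\alpha,(x,y)}(t))]\,\mu(dx,dy)=\lim_{t\to\infty}\int\E[g(\Xi^{\alpha,(x,0)}(t))]\,\pi(dx).
\]
This determines $\mu$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:stable}}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Write $\Xi_{s,t}(x,y):=(\Phi^\alpha_{s,t}(x),\Psi_{s,t}(x,y))$. This random map depends only on the increments of $W$ on $[s,t]$, and its law depends only on $t-s$.

Let $\xi=(x,y)\in\state$ and $0<s<t$. By \eqref{eq:pathwise} and Lemma \ref{lem:chain} with $X_\ve=Z^{\alpha+\ve,x+\ve y}(s)$, we have $\Xi^{\alpha,\xi}(t)=\Xi_{s,t}(\Xi^{\alpha,\xi}(s))$ almost surely. As $\Xi_{s,t}$ is independent of $\F_s$, the joint process is Markov.

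Now apply Lemma \ref{lem:chain} with $s=0$ and $X_\ve=\bZ^{\alpha+\ve}(0)$. By Proposition \ref{prop:diff} and \eqref{eq:flow}, for each $t>0$, almost surely $(\bZ^\alpha(0),\bJ(0))\in\state$ and
\[
(\bZ^\alpha(t),\bJ(t))=\Xi_{0,t}(\bZ^\alpha(0),\bJ(0)).
\]
The pair $(\bZ^\alpha(0),\bJ(0))$ is independent of $\Xi_{0,t}$ and has the same law as the left side. Its law $\mu^\alpha$ is therefore stationary. It has all moments by Propositions \ref{prop:stationary} and \ref{prop:diff}, and Lemma \ref{lem:unique} gives both uniqueness claims.
\end{proof}

\section{Sensitivities of the stationary distribution}\label{sec:sens}

\begin{proof}[Proof of Theorem \ref{thm:sensitivity}]
By Proposition \ref{prop:stationary} and Theorem \ref{thm:stable}, applied at $\beta$, we have $F(\beta)=\E[f(\bZ^\beta(0))]$ for all $\beta\in V$. Let $D_\ve:=(\bZ^{\alpha+\ve}(0)-\bZ^\alpha(0))/\ve$ as before. Since $G$ is convex,
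\[
\frac{F(\alpha+\ve)-F(\alpha)}{\ve}=\E[M_\ve D_\ve],\qquad
M_\ve:=\int_0^1f'\bigl((1-r)\bZ^\alpha(0)+r\bZ^{\alpha+\ve}(0)\bigr)\,dr.
\]
As $\ve\to0$, Proposition \ref{prop:diff} gives $D_\ve\to\bJ(0)$ in $L^2$. In particular $\bZ^{\alpha+\ve}(0)\to\bZ^\alpha(0)$, so $M_\ve\to f'(\bZ^\alpha(0))$ in probability by the continuity of $f'$. The growth condition on $f'$ and the moment bound of Proposition \ref{prop:stationary} show that $M_\ve$ is bounded in $L^3$, so it also converges in $L^2$. Hence $F'(\alpha)$ exists and equals $\E[f'(\bZ^\alpha(0))\bJ(0)]$. Since $(\bZ^\alpha(0),\bJ(0))$ has law $\mu^\alpha$ and $\alpha\in U$ was arbitrary, the theorem follows.
\end{proof}

\end{document}
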